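\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ones}{\bm{1}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\ii}{\mathrm{i}}
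\newcommand{\opnorm}[1]{\|#1\|_{\rm op}}
\newcommand{\Fnorm}[1]{\|#1\|_{\rm F}}
\newcommand{\Lnorm}[2]{\|#1\|_{L^{#2}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\He}{He}
\renewcommand{\hat}{\widehat}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{Empirical Bayes method of moments in linear regression:\\
A short proof of the error bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the estimation of the prior in the linear model $\y=\X\bbeta+\beps$ with $n$ observations and $p$ i.i.d.\ subgaussian coefficients. Fan, Shen, Wang and Wu proposed the \emph{Empirical Bayes Method of Moments} (EBMoM) for this problem. Their main theorem bounds the truncated mean squared error of its $k$th moment estimate by $(Ck)^{5k^2}\rho^{2k^2}/N$, where $N=\min\{n,p\}$ and $\rho=p/N$.

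We give a short, self-contained proof of that theorem, for the same estimator and under the same assumptions. It consists of one variance estimate, which comes from Taylor's formula and the Efron--Stein inequality, and one deterministic recursion. The argument yields the smaller bound $(C\rho)^{k(k-1)}/N$, for the first $k$ central moments simultaneously.
\end{abstract}

\setcounter{tocdepth}{3}
\tableofcontents

\section{Introduction}

In empirical Bayes inference, which goes back to Robbins \cite{Rob56}, the prior is an unknown to be learned from the observations. This paper concerns that task in the linear model
\begin{equation}\label{eq:model}
\y=\X\bbeta+\beps .
\end{equation}
The design $\X=[\x_1,\ldots,\x_p]\in\R^{n\times p}$ and the noise level $\sigma>0$ are known. The coefficients $\beta_1,\ldots,\beta_p$ are i.i.d.\ with unknown law $g$, and are independent of $\beps\sim\cN(0,\sigma^2\I_n)$. When $\X=\I_n$, averages of Hermite polynomials of the responses estimate the moments of $g$ one at a time. A general design mixes the coefficients. The terms of such an average then become dependent, and its expectation involves several moments of $g$ at once.

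Fan, Shen, Wang and Wu \cite{FSWW26} dealt with both effects through their EBMoM estimator, which solves a triangular system of moment equations. Their main result \cite[Theorem 3]{FSWW26} states that, after an event of probability at most $\Delta_k$ is discarded, the estimate of the $k$th central moment has mean squared error at most
\begin{equation}\label{eq:Delta}
\Delta_k=(Ck)^{5k^2}\,\frac{1}{n\wedge p}\Big(\frac pn\vee1\Big)^{2k^2}.
\end{equation}
From this they deduce that $n\ge p^{1-o(1)}$ observations suffice to learn $g$.

Their proof, the only one we know of, takes three propositions and nine lemmas. It expands the statistics in diagonal-free tensors and treats the noise by a separate computation of Hermite covariances. It then runs two inductions over nested good events: one for an oracle estimator that knows the mean of $g$, and one for the distance from the oracle to EBMoM. This raises a question:
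\begin{quotation}
\em Does the error bound follow from a single elementary variance estimate, applied to the estimator itself?
\end{quotation}
We show that it does. Our contributions are the following.
\begin{enumerate}
\item We prove \cite[Theorem 3]{FSWW26} in full, in about two pages. Adding imaginary noise turns each EBMoM statistic into a sum of $k$th powers of linear forms. One Poincar\'e-type inequality bounds the variance of this sum, covering the prior and the noise together. Capping the error at one then gives a recursion that holds at every sample point, so there are no good events to track. The only inequalities we import are the Efron--Stein inequality and the moment bound for subgaussian linear forms.
\item The same proof improves \eqref{eq:Delta}. The factor $(Ck)^{5k^2}$ becomes $C^{k(k-1)}$ and the exponent $2k^2$ becomes $k(k-1)$. A few further lines reduce the exponent to $2k-2$ if no column of $\X$ is much longer than average.
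\end{enumerate}

\subsection{Related work}

\paragraph{The original analysis of EBMoM}
The estimator, the assumptions and the bound \eqref{eq:Delta} are due to \cite{FSWW26}. We keep four elementary ingredients of their proof and rederive them below. These are the formula for the mean of the statistic (their Lemma 9), the bound on its coefficients (their Lemma 10), the telescoping of products of moments, and the first-order comparison of the estimated centering with the exact one (part of their Proposition 18). Their Lemmas 11--17, the oracle estimator and the bias--variance analysis on good events are not needed. The formula $\He_k(x)=\E(x+\ii W)^k$ behind the imaginary noise is classical, and it also appears in the proof of their Lemma 16.

\paragraph{Variance inequalities for polynomials}
Bounds on a variance by derivatives have a long history. See Chernoff \cite{Che81} for the normal law, Cacoullos \cite{Cac82} for other laws, and Houdr\'e and Kagan \cite{HK95} for Gaussian bounds with higher derivatives. Tensorizing such bounds by the Efron--Stein inequality \cite{ES81,Ste86} is standard. The result closest to our Lemma \ref{lem:poincare} is that of Adamczak and Wolff \cite[Theorem 1.4]{AW15}, who bound all central moments of a polynomial in independent subgaussian variables by norms of its expected derivative tensors. For fixed $k$ their theorem could replace our lemma. However, it rests on Lata{\l}a's estimates for Gaussian chaos \cite{Lat06}, and its constant depends on the degree in an unspecified way. Lemma \ref{lem:poincare} concerns only the variance, has a direct proof, and has a constant that is free of the degree.

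\paragraph{Other methods for learning the prior}
Moment equations for variance components go back to Henderson \cite{Hen53} and Rao \cite{Rao71}. Higher moments of random effects in grouped data are estimated in \cite{WSZ12}. The denoised method of moments \cite{WY20} converts moment estimates into a distribution. Likelihood-based methods for \eqref{eq:model} are studied in \cite{FGSW23,MSS23,LD26}.

\subsection{Notations}
Throughout,
\[
N:=n\wedge p,\qquad \rho:=\frac pN=\frac pn\vee 1,\qquad \bH:=\X^\top\X .
\]
The mean of $g$ is $m_1$ and its $k$th central moment is $\mu_k$. We write $\|\cdot\|$ for the Euclidean norm, $\ones$ for the all-ones vector, $\be_a$ for the standard basis vectors, and $\ii=\sqrt{-1}$. For a real or complex random variable $Z$, put $\Lnorm{Z}{q}=(\E|Z|^q)^{1/q}$ and $\Var Z=\E|Z-\E Z|^2$. The monic Hermite polynomials, with exponential generating function $e^{tx-t^2/2}$, are
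\begin{equation}\label{eq:hermite}
\He_k(x)=\E(x+\ii W)^k,\qquad W\sim\cN(0,1).
\end{equation}
The letter $C\ge1$ denotes a constant that may change at each occurrence. It depends only on the parameters $c_0,M$ of the assumptions below, and \emph{never on $k$}. The design is treated as fixed; a random design independent of $(\bbeta,\beps)$ is covered by conditioning.

\subsection{Organization}
Section \ref{sec:method} recalls the estimator and states the results. Section \ref{sec:discussion} comments on the argument and its limits. All proofs are in Section \ref{sec:proofs}.

\section{Method of moments and its error bound}\label{sec:method}

\subsection{Construction of the estimators}
The construction is that of \cite[Section 2.1]{FSWW26}, written without tensors.

\textbf{Step 1: Centering.} Set
\[
\hat m_1:=\frac{\ones^\top\X^\top\y}{\|\X\ones\|^2},\qquad \hat\y:=\y-\hat m_1\X\ones .
\]

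\textbf{Step 2: Central moments.} For $k\ge2$, form the statistic
\[
F_k(\hat\y):=\sum_{j=1}^p(\sigma\|\x_j\|)^k\He_k\Big(\frac{\x_j^\top\hat\y}{\sigma\|\x_j\|}\Big),
\]
to which a zero column contributes zero. Let $\cD_k$ be the set of ordered tuples $\bd=(d_1,\ldots,d_t)$, of any length $t\ge2$, whose entries are integers $d_h\ge2$ with sum $k$. Thus $|\cD_k|\le2^k$, and $\cD_2$ and $\cD_3$ are empty. Define
\[
A_k:=\sum_{j,s=1}^pH_{js}^k,\qquad
G_\bd:=\sum_{j=1}^p\ \sum_{1\le s_1<\cdots<s_t\le p}H_{js_1}^{d_1}\cdots H_{js_t}^{d_t}.
\]
The EBMoM estimates are given for $k=2,3,\ldots$ by
\begin{equation}\label{eq:ebmom}
\hat\mu_k:=\frac1{A_k}\Big[F_k(\hat\y)-\sum_{\bd\in\cD_k}\binom{k}{d_1,\ldots,d_t}G_\bd\,\hat\mu_{d_1}\cdots\hat\mu_{d_t}\Big].
\end{equation}
Here $\binom{k}{d_1,\ldots,d_t}G_\bd$ is the sum of the entries of the tensor $\widetilde{\mathbf T}^{(d_1,\ldots,d_t)}$ of \cite{FSWW26}.

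\subsection{Statistical guarantees}
The two assumptions are those of \cite{FSWW26}.

\begin{assumption}[Prior distribution]\label{as:prior}
There is $M>0$ such that $\Lnorm{\beta_1-m_1}{q}\le M\sqrt q$ for all integers $q\ge1$.
\end{assumption}

\begin{assumption}[Design matrix]\label{as:design}
For some $c_0>0$ and some integer $k_0$, we have $\opnorm{\X}\ge c_0\sigma$ and
\[
\|\X\ones\|^2\ge c_0N\opnorm{\X}^2,\qquad
A_2\ge c_0N\opnorm{\X}^4,\qquad
A_k\ge c_0^k\,p\,\rho^{-k}\opnorm{\X}^{2k}\quad(3\le k\le k_0).
\]
\end{assumption}

The following theorem is proved in Section \ref{sec:proof-main}. Its last assertion is \cite[Theorem 3]{FSWW26}.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{as:prior} and \ref{as:design}, there is $C=C(c_0,M)$ such that for all $2\le k\le k_0$,
\begin{equation}\label{eq:main}
\E\Big[1\wedge\max_{2\le\ell\le k}(\hat\mu_\ell-\mu_\ell)^2\Big]\le\frac{(C\rho)^{k(k-1)}}{N}.
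\end{equation}
In particular, with $\Delta_k$ as in \eqref{eq:Delta}, the $(\X,\y)$-measurable event $\cC_k:=\{\max_{2\le\ell\le k}|\hat\mu_\ell-\mu_\ell|\le1\}$ satisfies
\begin{equation}\label{eq:original}
\Prob(\cC_k)\ge1-\Delta_k,\qquad \E\big[(\hat\mu_k-\mu_k)^2\ones_{\cC_k}\big]\le\Delta_k .
\end{equation}
\end{theorem}

The exponent of $\rho$ becomes linear in $k$ under one more condition, which holds for instance when all columns have the same norm. This supplement is proved in Section \ref{sec:proof-balanced} and is not used for Theorem \ref{thm:main}.

\begin{proposition}\label{prop:balanced}
If in addition $\max_j\|\x_j\|^2\le\Fnorm{\X}^2/(c_0p)$, then the right side of \eqref{eq:main} can be replaced by $C^{k^2}\rho^{2k-2}/N$.
\end{proposition}

\section{Discussion}\label{sec:discussion}

\paragraph{Why higher derivatives appear}
A subgaussian prior need not satisfy a Poincar\'e inequality, even for polynomials. Under the Rademacher law, $x^3-3x$ has variance $4$ although its derivative vanishes almost surely. Lemma \ref{lem:poincare} repairs this by admitting repeated derivatives in a single coordinate. Mixed derivatives never occur, which is why no tensors are needed.

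\paragraph{The first two moments}
The lower bound on $\|\X\ones\|$ enters our proof only through $\X\ones\neq0$. The centering step is an orthogonal projection, and its effect on $F_k$ is small whether or not $\hat m_1$ is accurate. For $k=2$ there is no recursion, and Proposition \ref{prop:residual} below gives the untruncated bound $\E(\hat\mu_2-\mu_2)^2\le C/N$ of \cite[Proposition 1]{FSWW26} directly.

\paragraph{Sample complexity for a fixed moment}
Fix $k\ge3$ and let $n\le p$. The bound \eqref{eq:Delta} gives consistency of $\hat\mu_k$ when $n\gg p^{1-1/(2k^2+1)}$. Theorem \ref{thm:main} relaxes this to $n\gg p^{1-1/(k^2-k+1)}$, and Proposition \ref{prop:balanced} to $n\gg p^{1-1/(2k-1)}$. For i.i.d.\ Gaussian designs, \cite{FSWW26} conjecture that the threshold is $p^{1-1/k}$, and their Appendix B attains it for $k=3$ and a centered prior. We do not settle that conjecture.

\section{Proofs of the error bounds}\label{sec:proofs}

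\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof-main}
Dividing $\X,\y,\sigma$ by $\opnorm{\X}$ leaves $\hat m_1$ unchanged. It divides $F_k(\hat\y)$, $A_k$ and $G_\bd$ ($\bd\in\cD_k$) by the common factor $\opnorm{\X}^{2k}$, so it also leaves each $\hat\mu_k$ unchanged. We therefore assume $\opnorm{\X}=1$. Assumption \ref{as:design} and $\operatorname{rank}\X\le N$ then give
\begin{equation}\label{eq:design}
\sigma\le\frac1{c_0},\qquad \|\x_j\|\le1,\qquad \sum_{j=1}^p\|\x_j\|^2\le N,\qquad \frac N{A_k}\le C^k\rho^{k-1}\quad(2\le k\le k_0).
\end{equation}
To remove the multinomial coefficients, put
\[
\nu_\ell:=\frac{\mu_\ell}{\ell!},\qquad \hat\nu_\ell:=\frac{\hat\mu_\ell}{\ell!},\qquad Q_k(v):=\sum_{\bd\in\cD_k}G_\bd\,v_{d_1}\cdots v_{d_t}.
\]
Then \eqref{eq:ebmom} reads $A_k\hat\nu_k+Q_k(\hat\nu)=F_k(\hat\y)/k!$, or equivalently
\begin{equation}\label{eq:error}
A_k(\hat\nu_k-\nu_k)=R_k-\big(Q_k(\hat\nu)-Q_k(\nu)\big),\qquad
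R_k:=\frac{F_k(\hat\y)}{k!}-A_k\nu_k-Q_k(\nu).
\end{equation}
The proof has two steps:
\begin{enumerate}[(i)]
\item We bound the residual $R_k$ in $L^2$ (Section \ref{sec:residual}). This is the only probabilistic estimate.
\item We follow the residuals through the triangular system \eqref{eq:error} (Section \ref{sec:complete}).
\end{enumerate}

\subsubsection{Residual of the estimating equations}\label{sec:residual}

\begin{proposition}\label{prop:residual}
For every $k\ge2$, we have $\Lnorm{R_k}{2}\le C\sqrt N$.
\end{proposition}

Let $\bar\bbeta:=\bbeta-m_1\ones$, let $\beps'$ be a copy of $\beps$ independent of $(\bbeta,\beps)$, and set
\[
\bxi:=(\bar\bbeta,\beps,\beps')\in\R^{p+2n}.
\]
The coordinates $\xi_a$ are independent and centered. With $K:=M\vee c_0^{-1}$, they satisfy $\Lnorm{\xi_a}{q}\le K\sqrt q$ for all integers $q\ge1$. We use two textbook facts about such a vector. Both pass to complex values by taking real and imaginary parts.
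\begin{itemize}
\item \emph{Efron--Stein inequality} \cite[Theorem 3.1]{BLM13}. If $f(\bxi)\in L^2$, then $\Var f(\bxi)\le\sum_a\E\Var_af(\bxi)$, where $\Var_a$ is the variance in $\xi_a$ with the other coordinates held fixed.
\item \emph{Subgaussian linear forms} \cite[Propositions 2.5.2 and 2.6.1]{Ver18}. For a fixed vector $\bb$ and $q\ge1$, we have $\Lnorm{\bb^\top\bxi}{q}\le C\sqrt q\,\|\bb\|$.
\end{itemize}
Since $\ell!\ge(\ell/e)^\ell$, the second fact with $q=4\ell$ gives
\begin{equation}\label{eq:linear}
\Big\|\frac{(\bb^\top\bxi)^\ell}{\ell!}\Big\|_{L^4}\le\frac{(C\sqrt\ell\,\|\bb\|)^\ell}{\ell!}\le C\|\bb\|
\qquad\text{for all }\ell\ge1\text{ and }\|\bb\|\le2 .
\end{equation}
The first fact gives the following substitute for the Poincar\'e inequality, in which $\partial_a^r$ is the $r$th derivative in the coordinate $a$.

\begin{lemma}\label{lem:poincare}
For every polynomial $f$ with complex coefficients, of any degree,
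\[
\Var f(\bxi)\le C\max_{r\ge1}\sum_a\E|\partial_a^rf(\bxi)|^2 .
\]
\end{lemma}

\begin{proof}
First let $f$ be a polynomial in a single coordinate $\xi$. For fixed $x\in[-2K,2K]$ we have $\Lnorm{\xi-x}{2r}\le4K\sqrt r$. Taylor's formula at $x$ and the Cauchy--Schwarz bound $|\sum_{r\ge1}\alpha_r|^2\le\sum_{r\ge1}2^r|\alpha_r|^2$ give
\[
\Var f(\xi)\le\E|f(\xi)-f(x)|^2\le\sum_{r\ge1}w_r|f^{(r)}(x)|^2,\qquad w_r:=\frac{(32K^2r)^r}{(r!)^2}.
\]
Integrate this over $x\in[-2K,2K]$ against the law of $\xi$. Since $\E\xi^2\le2K^2$, the interval has probability at least $1/2$, and so
\[
\Var f(\xi)\le2\sum_{r\ge1}w_r\,\E|f^{(r)}(\xi)|^2 .
\]
For general $f$, apply this to each term of the Efron--Stein inequality and use $\sum_rw_r\le C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:residual}]
Put $\bar\y:=\X\bar\bbeta+\beps$ and
\[
\z:=\X^\top(\bar\y+\ii\beps'),\qquad \hat\z:=\X^\top(\hat\y+\ii\beps'),\qquad S(\z):=\sum_{j=1}^p\frac{z_j^k}{k!}.
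\]

\medskip\noindent\textbf{Reduction to a power sum.}
Since $\x_j^\top\beps'\sim\cN(0,\sigma^2\|\x_j\|^2)$, formula \eqref{eq:hermite} gives
\[
F_k(\hat\y)/k!=\E[S(\hat\z)\mid\y].
\]
Next, $z_j=(\bH\bar\bbeta)_j+\x_j^\top(\beps+\ii\beps')$. The second summand is independent of the first. Its law is invariant under rotations of $\bC$, so its positive powers have mean zero. Thus $\E z_j^k=\E(\bH\bar\bbeta)_j^k$, and by the multinomial theorem
\[
\E S(\z)=\sum_{j=1}^p\ \sum_{t\ge1}\ \sum_{\substack{d_1+\cdots+d_t=k\\ d_h\ge1}}\ \sum_{s_1<\cdots<s_t}\ \prod_{h=1}^tH_{js_h}^{d_h}\nu_{d_h}=A_k\nu_k+Q_k(\nu),
\]
where the last step uses $\nu_1=0$. Hence $R_k=\E[S(\hat\z)-\E S(\z)\mid\y]$. Conditional expectation is a contraction in $L^2$, so
\begin{equation}\label{eq:split}
\Lnorm{R_k}{2}\le\sqrt{\Var S(\z)}+\Lnorm{S(\hat\z)-S(\z)}{2}.
\end{equation}

\medskip\noindent\textbf{The variance term.}
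We have $\z=\bB\bxi$ with $\bB:=[\bH,\ \X^\top,\ \ii\X^\top]$. Each column of $\bB$ has norm at most $1$. Also $\bB\bB^*=\bH^2+2\bH\preceq3\bH$. Therefore $\opnorm{\bB}^2\le3$, the $j$th row of $\bB$ has norm at most $\sqrt3\|\x_j\|$, and $\Fnorm{\bB}^2\le3N$. The polynomial $f(\bxi):=S(\bB\bxi)$ satisfies
\[
\partial_a^rf(\bxi)=\sum_{j=1}^pB_{ja}^r\,\frac{z_j^{k-r}}{(k-r)!}\qquad(1\le r\le k),
\]
and its higher derivatives vanish. For $r=1$, the operator norm bound and \eqref{eq:linear} give
\[
\sum_a\E|\partial_af(\bxi)|^2\le3\sum_{j=1}^p\E\Big|\frac{z_j^{k-1}}{(k-1)!}\Big|^2\le C\sum_{j=1}^p\|\x_j\|^2\le CN .
\]
For $2\le r\le k$, each $z_j^{k-r}/(k-r)!$ has $L^2$ norm at most $C$, by \eqref{eq:linear} if $r<k$ and trivially if $r=k$. The triangle inequality gives
\[
\Lnorm{\partial_a^rf(\bxi)}{2}\le C\sum_{j=1}^p|B_{ja}|^r\le C\|\bB\be_a\|^2\le C\|\bB\be_a\| .
\]
The squares of these bounds sum over $a$ to at most $C\Fnorm{\bB}^2\le CN$. By Lemma \ref{lem:poincare}, $\Var S(\z)\le CN$.

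\medskip\noindent\textbf{The centering term.}
Let $\bu:=\X\ones/\|\X\ones\|$. Then $\hat\y=(\I-\bu\bu^\top)\y=(\I-\bu\bu^\top)\bar\y$. So $\hat z_j$, like $z_j$, is a linear form in $\bxi$ whose coefficient vector has norm at most $\sqrt3\|\x_j\|$. The difference $z_j-\hat z_j=(\x_j^\top\bu)\,\bu^\top\bar\y$ is a linear form whose coefficient vector has norm at most $\sqrt2\,|\x_j^\top\bu|$. Now
\[
\frac{|\hat z_j^{\,k}-z_j^k|}{k!}\le|\hat z_j-z_j|\cdot\frac{|\hat z_j|^{k-1}+|z_j|^{k-1}}{(k-1)!},
\]
and \eqref{eq:linear} bounds the $L^4$ norms of the two factors by $C|\x_j^\top\bu|$ and $C\|\x_j\|$. By H\"older's inequality and then Cauchy--Schwarz in $j$,
\[
\Lnorm{S(\hat\z)-S(\z)}{2}\le C\sum_{j=1}^p|\x_j^\top\bu|\,\|\x_j\|\le C\|\X^\top\bu\|\,\Fnorm{\X}\le C\sqrt N .
\]
Both terms in \eqref{eq:split} are thus at most $C\sqrt N$.
\end{proof}

\subsubsection{Completing the proof}\label{sec:complete}
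Every entry of $\bd\in\cD_k$ is at least $2$, and $\|\bH\be_j\|\le\|\x_j\|\le1$. Hence
\begin{equation}\label{eq:G}
|G_\bd|\le\sum_{j=1}^p\prod_{h=1}^t\sum_{s=1}^p|H_{js}|^{d_h}\le\sum_{j=1}^p\|\bH\be_j\|^k\le N .
\end{equation}
Define the capped errors
\[
\delta_1:=0,\qquad \delta_k:=1\wedge\max_{2\le\ell\le k}|\hat\nu_\ell-\nu_\ell| .
\]
We claim that, at every sample point,
\begin{equation}\label{eq:recursion}
\delta_k\le(C\rho)^{k-1}\Big(\delta_{k-1}+\frac{|R_k|}{N}\Big)\qquad(2\le k\le k_0).
\end{equation}
If $\delta_{k-1}=1$, this holds because $\delta_k\le1$. Suppose that $\delta_{k-1}<1$. Assumption \ref{as:prior} gives $|\nu_\ell|\le(M\sqrt\ell)^\ell/\ell!\le C$, and so $|\hat\nu_\ell|\le C+1$ for $2\le\ell<k$. Exchanging one factor at a time in each monomial of $Q_k$, we obtain from \eqref{eq:error} that
\begin{equation}\label{eq:telescope}
|\hat\nu_k-\nu_k|\le\frac{|R_k|}{A_k}+C^k\sum_{\bd\in\cD_k}\frac{|G_\bd|}{A_k}\sum_{h=1}^t\delta_{d_h}.
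\end{equation}
The inner sum is at most $k\delta_{k-1}$, and $|\cD_k|\le2^k$. By \eqref{eq:design} and \eqref{eq:G}, the right side is therefore at most $C^k\rho^{k-1}(\delta_{k-1}+|R_k|/N)$. Since $\delta_k\le\delta_{k-1}+|\hat\nu_k-\nu_k|$ and $C^k\le(C^2)^{k-1}$, the claim follows.

Take $L^2$ norms in \eqref{eq:recursion} and apply Proposition \ref{prop:residual}. The numbers $\eta_k:=1+\sqrt N\,\Lnorm{\delta_k}{2}$ then satisfy $\eta_1=1$ and $\eta_k\le(C\rho)^{k-1}\eta_{k-1}$. Multiplying these inequalities gives
\[
\E\delta_k^2\le\frac{\eta_k^2}{N}\le\frac{(C\rho)^{k(k-1)}}{N}.
\]
This proves \eqref{eq:main}, because
\begin{equation}\label{eq:convert}
1\wedge\max_{2\le\ell\le k}|\hat\mu_\ell-\mu_\ell|\le k!\,\delta_k\le2^{k(k-1)/2}\delta_k .
\end{equation}
Finally, the left side of \eqref{eq:main} is at least $\Prob(\cC_k^c)+\E[(\hat\mu_k-\mu_k)^2\ones_{\cC_k}]$, and its right side is at most $\Delta_k$. This proves \eqref{eq:original}. \qed

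\subsection{Proof of Proposition \ref{prop:balanced}}\label{sec:proof-balanced}
Keep the normalization $\opnorm{\X}=1$ and put $\theta:=1/(c_0\rho)$. The extra condition gives $\|\x_j\|^2\le\theta$. Hence $|H_{js}|\le\theta$ and $\sum_sH_{js}^2\le\theta$, so that $\sum_s|H_{js}|^d\le\theta^{d-1}$ for $d\ge2$. The first inequality in \eqref{eq:G} now gives $|G_\bd|\le p\,\theta^{k-t}$, and by Assumption \ref{as:design}
\[
\frac{|G_\bd|}{A_k}\le C^k\rho^t\le C^k\rho^{k-d_h}\qquad(\bd\in\cD_k,\ 1\le h\le t).
\]
The last step uses $t\le2(t-1)\le k-d_h$. Inserting this in \eqref{eq:telescope} yields
\[
\delta_k\le C^k\Big(\rho^{k-1}\frac{|R_k|}{N}+\sum_{\ell=2}^{k-1}\rho^{k-\ell}\delta_\ell\Big)
\]
when $\delta_{k-1}<1$, and the same inequality is trivial when $\delta_{k-1}=1$. By Proposition \ref{prop:residual}, the numbers $\zeta_k:=\rho^{1-k}\sqrt N\,\Lnorm{\delta_k}{2}$ satisfy $\zeta_k\le C^k(1+\sum_{\ell=2}^{k-1}\zeta_\ell)$. Therefore
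\[
1+\sum_{\ell=2}^k\zeta_\ell\le\prod_{\ell=2}^k(1+C^\ell)\le C^{k^2}.
\]
So $\E\delta_k^2\le C^{k^2}\rho^{2k-2}/N$, and \eqref{eq:convert} finishes the proof. \qed

\end{document}
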